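# A short proof of the classification of finite-dimensional irreducible modules over twisted Yangians of types BCD0, CI and DIII

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guay, Regelskis and Wendlandt classified the finite-dimensional irreducible modules over the twisted Yangians of types B0, C0, D0, CI and DIII. We give a short proof that treats all five types and all ranks at once. A leading-term calculation in the current algebra shows that, up to a central factor, the highest weight of a finite-dimensional module is determined by finitely many of its coefficients. Modules coming from the untwisted Yangian realize all possible values of these coefficients, so there are no others.

## 1. Introduction

**Known results.** The classification is due to Guay, Regelskis and Wendlandt [GRW, Theorems 6.2, 6.5, 6.6]. Theirs is the only proof I know of, and later work such as [GRW2, Lu] refers to it. The hard direction is the necessity of the polynomial conditions on the highest weight. Its proof in [GRW] uses:

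1. a reduction from rank $n$ to rank $n-1$, checked by a long calculation with the reflection equation (Lemma 4.12, Proposition 4.13);
2. a second reduction, to reflection algebras of type A (Proposition 4.14), and the Molev–Ragoucy classification for those algebras [MR];
3. five low-rank isomorphisms from [GRW0], and the transport of highest weights along them (Section 5);
4. Molev's classification for the twisted Yangians $Y^\pm(2)$ [Mo].

The existence of highest weight vectors (Theorem 4.5) takes a separate long calculation.

**What is new.** The theorem is that of [GRW]; the proof is new, and it uses none of 1–4. They are replaced by one rigidity statement (Lemma 5) and Newton's identities. The same comparison with Yangian modules gives the existence of highest weight vectors and the criterion for a highest weight to occur. We never expand the reflection equation in components.

No result of [GRW] is assumed. We quote only the background facts of Section 3, which [GRW] also takes as known: the basic structure of the algebras, and the existence of highest weight modules over the *untwisted* Yangian. We quote no necessary condition for finite-dimensionality over any Yangian.

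**Credit.** The modules of Section 4 are those that [GRW] uses for sufficiency. Lemmas 1 and 2 give short proofs of their Lemma 2.3 and of the case we need of their Proposition 4.10. The current algebra identity in Lemma 5 is Garland's [Ga]. Obtaining Drinfeld polynomials from exact quantum versions of that identity is the method of Chari and Pressley [CP]; see also [KW] and, for $Y(\mathfrak{sl}_2)$, [GI]. The associated graded algebra has been used to study Weyl modules over Yangians, for instance in [HZ]. The point here is that, once enough modules are available, the quantum corrections to Garland's identity need not be computed.

## 2. The theorem

Let $\mathfrak g$ be $\mathfrak{so}_N$ with $N\ge3$, or $\mathfrak{sp}_N$, over $\mathbb C$. Write $N=2n$ or $2n+1$. Upper signs refer to the orthogonal case and lower signs to the symplectic case. Matrix indices run from $-n$ to $n$, with $0$ omitted when $N$ is even, and $\mathcal I$ is the set of nonnegative indices.

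Put $\theta_{ij}=1$ in the orthogonal case and $\theta_{ij}=\operatorname{sign}(i)\operatorname{sign}(j)$ in the symplectic case. Let $E_{ij}^t=\theta_{ij}E_{-j,-i}$. The elements $F_{ij}=E_{ij}-E_{ij}^t$ span $\mathfrak g$. With $\mathsf P$ the flip of $\mathbb C^N\otimes\mathbb C^N$, put
$$\mathsf Q=\mathsf P^{t_1},\qquad \kappa=\frac N2\mp1,\qquad R(u)=1-\frac{\mathsf P}{u}+\frac{\mathsf Q}{u-\kappa}.$$
Then $\mathsf{PQ}=\mathsf{QP}=\pm\mathsf Q$ and $\mathsf Q^2=N\mathsf Q$.

The extended Yangian $X$ is generated by the coefficients of a matrix $T(u)=(t_{ij}(u))=1+O(u^{-1})$, subject to
$$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).$$
Let $G=\operatorname{diag}(G_i)$, where $G_i=1$ in types B0, C0, D0 (together, BCD0) and $G_i=\operatorname{sign}(i)$ in types CI and DIII, for which $N=2n$. The *extended twisted Yangian* $B\subset X$ is generated by the coefficients of
$$S(u)=(s_{ij}(u))=T(u-\kappa/2)\,G\,T^t(\kappa/2-u).$$
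The *twisted Yangian* is the quotient of $B$ by the relation $S(u)S(-u)=1$.

Let $\mu=(\mu_j(u))_{j\in\mathcal I}$ be a tuple of series in $1+u^{-1}\mathbb C[[u^{-1}]]$. A $B$-module has *highest weight* $\mu$ if it is generated by a vector $\xi\neq0$ with
$$s_{ij}(u)\xi=0\quad(i<j),\qquad s_{jj}(u)\xi=\mu_j(u)\xi\quad(j\in\mathcal I).$$
Define
$$\nu_j(u)=\mu_j(u)+\frac1{2u}\sum_{l>j}\bigl(\mu_l(u)-\mu_j(u)\bigr)\quad(j\in\mathcal I),\qquad \nu_{-1}(u)=\nu_1(\kappa-u).\tag{1}$$
For $1\le i\le n$ put $r_i(u)=\nu_{a_i}(u)/\nu_{b_i}(u)$, using the following table.

| | $(a_i,b_i)$ | $d_i$ | $c_i$ |
|---|---|---|---|
| $i\ge2$ | $(i-1,\,i)$ | $1$ | $n-i+1$ |
| $i=1$, $\mathfrak{so}_{2n+1}$ | $(0,1)$ | $1/2$ | $n$ |
| $i=1$, $\mathfrak{sp}_{2n}$ | $(-1,1)$ | $2$ | $\kappa=n+1$ |
| $i=1$, $\mathfrak{so}_{2n}$ | $(-1,2)$ | $1$ | $\kappa=n-1$ |

Call $\mu$ *admissible* if $r_i(u)r_i(c_i-u)=1$ for all $i$ and, when $N$ is odd, $\nu_0(u)=\nu_0(\kappa-u)$.

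A *datum* consists of monic polynomials $P_1,\dots,P_n$ with $P_i(u)=P_i(c_i+d_i-u)$, and a number $\gamma\in\mathbb C$. In type BCD0 we always take $\gamma=\kappa$. A datum is *reduced* if the type is BCD0 or $P_1(\gamma)\ne0$. Put
$$\chi_\gamma(u)=\frac{u}{\kappa-u}\cdot\frac{\gamma-u}{\gamma+u-\kappa},\qquad\text{so that }\chi_\kappa=1.$$

**Theorem.**

**(a)** *Every finite-dimensional irreducible $B$-module is a highest weight module, and its highest weight vector is unique up to a scalar.*

**(b)** *An irreducible module $V(\mu)$ of highest weight $\mu$ exists if and only if $\mu$ is admissible. It is then unique up to isomorphism.*

**(c)** *For admissible $\mu$, the module $V(\mu)$ is finite-dimensional if and only if there is a reduced datum with*
$$r_i(u)=\frac{P_i(u+d_i)}{P_i(u)}\,\chi_\gamma(u)^{\delta_{i1}}\qquad(1\le i\le n).\tag{2}$$
*This reduced datum is unique.*

**(d)** *Reduced data parametrize the finite-dimensional irreducible modules over the twisted Yangian, up to isomorphism.*

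In the notation of [GRW] we have $\tilde\mu_j(u)=2u\,\nu_j(u)$ for $j\in\mathcal I$. So for even $N$,
$$r_1(u)=\frac{u}{\kappa-u}\cdot\frac{\tilde\mu_1(\kappa-u)}{\tilde\mu_{b_1}(u)},$$
and (c) is exactly their Theorems 6.2, 6.5 and 6.6. Parts (a), (b) and (d) are their Theorem 4.5, Proposition 4.17, and Corollaries 6.3 and 6.7, for these types. In comparing (b), note that the condition on $r_1$ is automatic for $\mathfrak{sp}_{2n}$ and coincides with the condition on $r_2$ for $\mathfrak{so}_{2n}$.

## 3. Background

Let $\mathfrak h$ be the span of the $F_{jj}$. Let $\epsilon_1,\dots,\epsilon_n$ be dual to $F_{11},\dots,F_{nn}$, and put $\epsilon_{-j}=-\epsilon_j$ and $\epsilon_0=0$. The simple roots and coroots are
$$\alpha_i=\epsilon_{a_i}-\epsilon_{b_i},\qquad H_i=(F_{a_ia_i}-F_{b_ib_i})/d_i.$$
The *height* of a weight means its value on $\mathsf h=-\sum_{j\ge1}jF_{jj}$. Thus $\epsilon_i-\epsilon_j$ has height $j-i$.

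We quote five facts.

**(F1)** [AMR, §§2–3]. The matrix $T^t(u+\kappa)$ is $T(u)^{-1}$ times a central series. There is a factorization $T(u)=y(u)\mathcal T(u)$ with $y(u)$ central, where the coefficients $\tau_{ij}^{(r)}$ of $\mathcal T(u)$ generate the Yangian $Y(\mathfrak g)$. For the filtration $\deg\tau^{(r)}_{ij}=r-1$ we have $\operatorname{gr}Y(\mathfrak g)=U(\mathfrak g[x])$, and $\tau_{ij}^{(r)}$ has symbol $F_{ij}x^{r-1}$. We identify $F_{ij}$ with $\tau_{ij}^{(1)}$. Then $t_{ij}(u)$ has weight $\epsilon_i-\epsilon_j$ under $\operatorname{ad}\mathfrak h$.

**(F2)** [AMR, Proposition 5.14 and the "if" part of Theorem 5.16]. Suppose that $\lambda_{-n}(u),\dots,\lambda_n(u)\in1+u^{-1}\mathbb C[[u^{-1}]]$ satisfy
$$\frac{\lambda_{-j-1}(u)}{\lambda_{-j}(u)}=\frac{\lambda_j(u-\kappa+n-j)}{\lambda_{j+1}(u-\kappa+n-j)}\qquad(j\in\mathcal I,\ j<n).\tag{3}$$
Then there is an irreducible $X$-module $L(\lambda)$ generated by a vector $\xi$ with $t_{ij}(u)\xi=0$ for $i<j$ and $t_{jj}(u)\xi=\lambda_j(u)\xi$. It is the direct sum of $\mathbb C\xi$ and weight spaces of smaller height. Put
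$$\Lambda_i(u)=\lambda_{a_i}(u-\kappa/2)/\lambda_{b_i}(u-\kappa/2).$$
If $\Lambda_i(u)=Q_i(u+d_i)/Q_i(u)$ for monic polynomials $Q_1,\dots,Q_n$, then $L(\lambda)$ is finite-dimensional.

The series $\Lambda_i\in 1+u^{-1}\mathbb C[[u^{-1}]]$ can be prescribed arbitrarily. Indeed, they determine the $\lambda_j$ with $j\ge a_1$ up to a common factor, and (3) then defines the remaining $\lambda_j$.

**(F3)** [GR, §3 and Theorem 4.2]. The coproduct of $X$ satisfies
$$\Delta s_{ij}(u)=\sum_{k,l}t_{ik}(u-\kappa/2)\,T^t(\kappa/2-u)_{lj}\otimes s_{kl}(u).$$
In types CI and DIII, the algebra $B$ is presented by the coefficients of $S(u)=G+O(u^{-1})$ and the relations
$$R(u-v)S_1(u)R(u+v)S_2(v)=S_2(v)R(u+v)S_1(u)R(u-v),\tag{4}$$
$$S^t(u)=-S(\kappa-u)\pm\frac{S(u)-S(\kappa-u)}{2u-\kappa}-\frac{\operatorname{tr}S(u)}{2u-2\kappa}.\tag{5}$$

**(F4)** [GR, Proposition 3.1, Theorem 3.1]. We have $S(u)S(-u)=w(u)$, a central scalar series. Let $Z$ be the algebra generated by its coefficients. The series $q(u)=y(u-\kappa/2)y(\kappa/2-u)$ has coefficients in $Z$, and satisfies $q(u)=q(\kappa-u)$ and $w(u)=q(u)q(u+\kappa)$. Let $A$ be generated by the coefficients $\sigma_{ij}^{(r)}$ of
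$$(\sigma_{ij}(u))=q(u)^{-1}S(u)=\mathcal T(u-\kappa/2)\,G\,\mathcal T^t(\kappa/2-u).$$
Then $B=Z\otimes A$, and $A$ is isomorphic to the twisted Yangian $B/(q(u)-1)$.

By (F1), the element $\sigma_{ij}^{(r)}$ has weight $\epsilon_i-\epsilon_j$, and its symbol in degree $r-1$ is
$$\bigl(G_j+(-1)^{r-1}G_i\bigr)F_{ij}\,x^{r-1}.\tag{6}$$
These symbols span the twisted current algebra $\mathfrak a=\{f\in\mathfrak g[x]:f(-x)=Gf(x)G\}$.

**(F5)** (The Poincaré–Birkhoff–Witt theorem [GR, Theorem 3.2].) The ordered monomials in a set of $\sigma_{ij}^{(r)}$ whose symbols form a basis of $\mathfrak a$ are a basis of $A$. Equivalently, $\operatorname{gr}A=U(\mathfrak a)$.

## 4. Modules coming from the Yangian

**Lemma 1.** *Let $K(u)=G+(\gamma-\kappa)u^{-1}$. There is a weight-preserving homomorphism*
$$\varphi_\gamma:B\to X,\qquad S(u)\mapsto T(u-\kappa/2)\,K(u)\,T^t(\kappa/2-u).$$

*Proof.* For $\gamma=\kappa$ this is the inclusion, so assume that the type is CI or DIII. By (F3) it suffices to show that $K$ satisfies (4) and (5), since we can then apply this character to the second factor of $\Delta$. The matrix $G$ satisfies both, being the image of $S(u)$ under the counit $T(u)\mapsto1$.

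Relation (5) is linear. For the scalar matrix $u^{-1}$ its right side is $\frac{-u\mp1+N/2}{u(\kappa-u)}=u^{-1}$. So $K$ satisfies (5).

Relation (4) is quadratic in $\gamma-\kappa$. The quadratic terms agree because $R_+=R(u+v)$ and $R_-=R(u-v)$ commute. Since $G\in\mathfrak g$, the operator $G\otimes1+1\otimes G$ commutes with both $R_+$ and $R_-$. Hence, with $D=G\otimes1-1\otimes G$, the linear terms agree if and only if
$$u\,(R_-DR_+-R_+DR_-)=v\,(R_-R_+D-DR_-R_+).\tag{7}$$

The joint eigenspaces of $(\mathsf P,\mathsf Q)$ have eigenvalues $(\mp1,0)$, $(\pm1,0)$ and $(\pm1,N)$. On them $R(z)$ acts respectively by
$$1\pm\frac1z,\qquad 1\mp\frac1z,\qquad\Bigl(1\pm\frac1z\Bigr)\frac{z+\kappa}{z-\kappa}.$$
As $D$ anticommutes with $\mathsf P$, its nonzero blocks join the first space to one of the other two. For each such block, the eigenvalues of $R(z)$ on the target and source are $z-c$ and $z+c$ for some constant $c$, up to a common factor that cancels from (7). On that block (7) becomes
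$$u\bigl[(v-c)^2-(v+c)^2\bigr]=v\bigl[(u-c)^2-(u+c)^2\bigr],$$
which is true. ∎

**Lemma 2.** *Let $B$ act on $L(\lambda)$ through $\varphi_\gamma$. Then $B\xi$ is a highest weight module. Its highest weight $\mu(\lambda,\gamma)$ is admissible and satisfies*
$$r_i(u)=\frac{\Lambda_i(u)}{\Lambda_i(c_i-u)}\,\chi_\gamma(u)^{\delta_{i1}}.\tag{8}$$

*Proof.* Elements of positive height kill $\xi$, and elements of weight zero act on it by scalars. This gives the first claim.

Abbreviate $T=(t_{ij})=T(u-\kappa/2)$ and $\bar T=(\bar t_{ij})=T^t(\kappa/2-u)$. By (F1), $\bar T$ is a central multiple of $T(-u-\kappa/2)^{-1}$. The defining relation of $X$ therefore gives $T_1R(2u)\bar T_2=\bar T_2R(2u)T_1$. The entry in row $(i,j)$ and column $(j,i)$ is
$$t_{ij}\bar t_{ji}-\frac1{2u}\sum_l t_{il}\bar t_{li}\pm\frac{t_{i,-j}\bar t_{-j,i}}{2u-\kappa}
=\bar t_{ji}t_{ij}-\frac1{2u}\sum_l\bar t_{jl}t_{lj}\pm\frac{\bar t_{j,-i}t_{-i,j}}{2u-\kappa}.$$

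Let $\eta_{ij}$ and $\eta'_{ij}$ be the eigenvalues of $t_{ij}\bar t_{ji}$ and $\bar t_{ij}t_{ji}$ on $\xi$. Both vanish for $j<i$, and $\eta_{jj}=\eta'_{jj}$. Put $\eta_i=\sum_j\eta_{ij}$ and $\eta'_i=\sum_j\eta'_{ij}$. When $i+j>0$, the last term on each side above kills $\xi$, so
$$2u(\eta_{ij}-\eta'_{ji})=\eta_i-\eta'_j.$$
Taking $i=j>0$ gives $\eta'_j=\eta_j$. Taking $0\le i<j$ then gives $2u\,\eta_{ij}=\eta_i-\eta_j$. Summing over $j>i$, we get
$$\eta_i+\frac1{2u}\sum_{j>i}(\eta_j-\eta_i)=\eta_{ii}\qquad(i\in\mathcal I).$$

The diagonal entries of $K(u)$ with nonnegative index all equal $\omega(u)=1+(\gamma-\kappa)/u$. Hence $\mu_i=\omega\,\eta_i$, and
$$\nu_i(u)=\omega(u)\,\lambda_i(u-\kappa/2)\,\lambda_{-i}(\kappa/2-u)\qquad(i\in\mathcal I).\tag{9}$$
By (1), the same formula holds for $i=-1$ with $\omega(u)$ replaced by $\omega(\kappa-u)=\chi_\gamma(u)\omega(u)$. So (8) reduces to
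$$\lambda_{-b_i}(\kappa/2-u)/\lambda_{-a_i}(\kappa/2-u)=\Lambda_i(c_i-u).$$
For $a_i\ge0$ this is (3) with $j=i-1$. For $i=1$ it is trivial for $\mathfrak{sp}_{2n}$, and it is (3) with $j=1$ for $\mathfrak{so}_{2n}$. Admissibility follows from (8) and (9). ∎

We now fix some root vectors. Complete $H_i$ to an $\mathfrak{sl}_2$-triple $E_i,H_i,F_i$ for the root $\alpha_i$. Put $\delta_i=1$ if $i=1$ and the type is CI or DIII, and $\delta_i=0$ otherwise. By (6), suitable multiples $e_i$ of $\sigma_{a_ib_i}^{(3-\delta_i)}$ and $f_i$ of $\sigma_{b_ia_i}^{(1+\delta_i)}$ have symbols
$$E_i\,x^{2-\delta_i}\quad\text{and}\quad F_i\,x^{\delta_i}.$$
If $\delta_i=0$, the whole triple lies in $A$ and $f_i=F_i$.

The polynomial $P_i$ of a datum is a monic polynomial in $(u-\frac{c_i+d_i}2)^2$, so its degree is even.

**Lemma 3.** *Take any datum, reduced or not, and write $\deg P_i=2m_i$. There is a finite-dimensional $L(\lambda)$ such that $\mu(\lambda,\gamma)$ satisfies (2) and $\varphi_\gamma(f_i)^{m_i+1}\xi=0$ for all $i$.*

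*Proof.* Factor $P_i(u)=(-1)^{m_i}Q_i(u)Q_i(c_i+d_i-u)$ with $Q_i$ monic of degree $m_i$. Choose $\lambda$ with $\Lambda_i(u)=Q_i(u+d_i)/Q_i(u)$. Then $L(\lambda)$ is finite-dimensional, and (8) gives (2).

Let $\varpi$ be the weight of $\xi$ for $\mathfrak g\subset X$. The coefficient of $u^{-1}$ in $\Lambda_i$ shows that $\varpi(H_i)=m_i$. The simple reflection in $\alpha_i$ sends $\varpi-(m_i+1)\alpha_i$ to $\varpi+\alpha_i$, so neither is a weight of $L(\lambda)$. Since $\varphi_\gamma(f_i)$ has weight $-\alpha_i$, the last claim follows. ∎

## 5. Coordinates and rigidity

Define the *coordinates* $p(\mu)=(p_{i,k}(\mu))$ of a tuple $\mu$ by
$$p_{i,k}(\mu)=\frac1{2d_i}\,[u^{-2k-1}]\log r_i(u+c_i/2)\qquad(1\le i\le n,\ k\ge0),$$
where $[u^{-r}]$ extracts the coefficient of $u^{-r}$.

Write $\mu\sim\mu'$ if $\mu'=\psi\mu$ for a scalar series with $\psi(u)=\psi(\kappa-u)$. Equivalent tuples have the same $r_i$, and one is admissible if the other is. We need two elementary observations.

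**(O1)** *Admissible tuples with the same coordinates are equivalent.*

The series $\log r_i(u+c_i/2)$ are odd, so the two tuples have the same $r_i$. The ratios with $a_i\ge0$ show that $\nu'_j=\psi\nu_j$ for one series $\psi$ and all $j\in\mathcal I$. Since (1) is an invertible triangular linear system, $\mu'=\psi\mu$. The symmetry of $\psi$ follows from $r_1$ if $N$ is even, and from the condition on $\nu_0$ if $N$ is odd.

**(O2)** *A tuple equivalent to $\mu(\lambda,\gamma)$ equals $\mu(\lambda',\gamma)$ for some $\lambda'$ with the same $\Lambda_i$.*

By (9), it suffices to multiply every $\lambda_j(u)$ by the even series $\psi(u+\kappa/2)^{1/2}$.

Next we realize the coordinates inside $A$. Define $\hat\nu_j(u)$ by (1), with $\sigma_{ll}(u)$ in place of $\mu_l(u)$. Put
$$h_{i,k}=\frac1{2d_i}\,[u^{-2k-1}]\bigl(\log\hat\nu_{a_i}(u+c_i/2)-\log\hat\nu_{b_i}(u+c_i/2)\bigr).$$
These elements have weight zero. The sum in (1), the shifts of $u$ and the nonlinear terms of the logarithm change the coefficient of $u^{-r}$ only by elements of degree at most $r-2$. So (6) shows that $h_{i,k}$ has degree $2k$ and symbol $H_ix^{2k}$. In particular, $h_{i,0}=H_i$.

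The elements $H_ix^{2k}$ form a basis of the weight zero part of $\mathfrak a$. By (F5), $A$ therefore has a basis of ordered monomials
$$(\text{certain }\sigma_{ij}^{(r)},\ i>j)\cdot(\text{elements }h_{i,k})\cdot(\text{certain }\sigma_{ij}^{(r)},\ i<j),\tag{10}$$
whose symbols form a PBW basis of $U(\mathfrak a)$. Call the factors in the last group *raising*. A monomial of weight zero either consists of $h$'s alone or ends in a raising factor.

Define a linear map $\pi$ from $A$ to the ring of polynomials in commuting variables $p_{i,k}$ as follows. In a basis monomial consisting of $h$'s alone, replace each $h_{i,k}$ by $p_{i,k}$. Send all other basis monomials to $0$. If we set $\deg p_{i,k}=2k$, then $\pi$ does not raise degrees.

**Lemma 4.** *Let $V=B\xi$ have highest weight $\mu$.*

1. *$V$ is the direct sum of $\mathbb C\xi$ and weight spaces of smaller height.*
2. *Every $g\in A$ of weight zero acts on $\xi$ by the scalar $\pi(g)(p(\mu))$.*
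3. *If $\mu'$ is also the highest weight of a module and $p(\mu')=p(\mu)$, then $\mu'\sim\mu$.*

*Proof.* The $(n,n)$ entry of $S(u)S(-u)$ gives $w(u)\xi=\mu_n(u)\mu_n(-u)\xi$. So $Z$ acts on $V$ by scalars, and $V=A\xi$. Let $q_\mu(u)$ be the value of $q(u)$.

The eigenvalues of the $\sigma_{jj}(u)$ on $\xi$ form the tuple $q_\mu^{-1}\mu\sim\mu$. Hence $h_{i,k}\xi=p_{i,k}(\mu)\xi$. Raising factors kill $\xi$, so claims 1 and 2 follow from (10). By claim 2, applied to the $\sigma_{jj}^{(r)}$, the tuple $q_\mu^{-1}\mu$ depends only on $p(\mu)$. This gives claim 3. ∎

**Lemma 5 (rigidity).** *For each $i$ and each $k\ge1$ there is a polynomial $\Phi_{i,k}$, involving only variables $p_{j,l}$ with $l<k$, with the following property. In any module $B\xi$ of highest weight $\mu$,*
$$f_i^k\xi=0\quad\Longrightarrow\quad p_{i,k}(\mu)=\Phi_{i,k}(p(\mu)).$$

*Proof.* If $f_i^k\xi=0$, then $\pi(e_i^kf_i^k)$ vanishes at $p(\mu)$ by Lemma 4. This polynomial has degree at most $2k$. Its terms of smaller degree involve only variables $p_{j,l}$ with $l<k$. So it suffices to show that its part $\Gamma$ of degree $2k$ is a nonzero constant times $p_{i,k}$, plus a polynomial in such variables.

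Identify $p_{j,l}$ with $H_jx^{2l}$. Then $\Gamma$ is the Cartan part of the PBW expansion of the symbol
$$(E_ix^{2-\delta_i})^k(F_ix^{\delta_i})^k.\tag{11}$$
It can be computed inside the current algebra of the $i$-th copy of $\mathfrak{sl}_2$, so it involves only $p_{i,0},\dots,p_{i,k}$.

Let $\mathfrak{sl}_2[x]$ act on $(\mathbb C^2)^{\otimes M}$ by evaluation at points $\zeta_1,\dots,\zeta_M$. On the tensor product of the highest vectors, $H_ix^{2l}$ acts by the power sum $\sum_j\zeta_j^{2l}$. The element (11) lowers $k$ distinct factors in any order and then raises them in any order. So it acts on this vector by
$$(k!)^2\sum_{j_1<\dots<j_k}\zeta_{j_1}^2\cdots\zeta_{j_k}^2.$$
For every $M\ge k$, the power sums with $1\le l\le k$ take arbitrary values, while $p_{i,0}=M$. Hence $\Gamma$ is $(k!)^2$ times the polynomial that expresses the $k$-th elementary symmetric function in power sums. By Newton's identities,
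$$\Gamma=(-1)^{k-1}\frac{(k!)^2}{k}\,p_{i,k}+(\text{a polynomial in }p_{i,1},\dots,p_{i,k-1}).\qquad∎$$

## 6. Proof of the theorem

### Part (b)

Every array $p=(p_{i,k})$ of complex numbers is the coordinate array of some $\mu(\lambda,\kappa)$. By (8), it suffices to choose $\lambda$ with
$$\Lambda_i(u+c_i/2)=\exp\Bigl(d_i\sum_{k\ge0}p_{i,k}u^{-2k-1}\Bigr).\tag{12}$$

Given $\mu$, choose $\mu(\lambda,\kappa)$ with the same coordinates. If $\mu$ is the highest weight of a module, then $\mu\sim\mu(\lambda,\kappa)$ by Lemma 4, so $\mu$ is admissible. Conversely, if $\mu$ is admissible, then $\mu\sim\mu(\lambda,\kappa)$ by (O1), and $\mu$ is the highest weight of a module by (O2).

By Lemma 4(1), a highest weight module has a unique irreducible quotient, so $V(\mu)$ exists. If $B\xi$ and $B\xi'$ are irreducible of highest weight $\mu$, then both are quotients of the highest weight module $B(\xi,\xi')\subset B\xi\oplus B\xi'$. They are therefore isomorphic.

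### Part (a)

Let $g,g'\in A$ have weight zero. Their commutator kills every highest weight vector. By Lemma 4(2) and (12), the polynomial $\pi([g,g'])$ vanishes at every point, so it is zero. Thus $[g,g']$ is a combination of monomials ending in a raising factor.

Let $V$ be finite-dimensional and irreducible, so that $Z$ acts by scalars. Let $W$ be an eigenspace of $\mathsf h$ whose eigenvalue has maximal real part. The $\sigma_{ij}^{(r)}$ with $i<j$ kill $W$. The $\sigma_{jj}^{(r)}$ preserve $W$, and they commute on it by the previous paragraph. A common eigenvector generates $V$ and is a highest weight vector. Its uniqueness follows from Lemma 4(1).

### Part (c): sufficiency

Suppose that an admissible $\mu$ satisfies (2). By (O1), it is equivalent to the weight $\mu(\lambda,\gamma)$ of Lemma 3. By (O2) and (F2), $V(\mu)$ is a subquotient of a finite-dimensional module $L(\lambda')$.

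### Part (c): necessity

We first compute the coordinates of a weight $\mu'$ that satisfies (2). Write
$$P_i(u)=\prod_{j=1}^{m_i}\Bigl(\bigl(u-\tfrac{c_i+d_i}2\bigr)^2-\zeta_{ij}^2\Bigr).$$
After the substitution $u\mapsto u+c_i/2$, the ratio $P_i(u+d_i)/P_i(u)$ is the product of the factors $(u+z)/(u-z)$, where $z$ runs over the numbers $d_i/2+\zeta_{ij}$ and $d_i/2-\zeta_{ij}$. Taking logarithms gives
$$p_{i,k}(\mu')=\sum_{j=1}^{m_i}\frac{(d_i/2+\zeta_{ij})^{2k+1}+(d_i/2-\zeta_{ij})^{2k+1}}{(2k+1)\,d_i}+\delta_{i1}C_k(\gamma),\tag{13}$$
where $C_k(\gamma)$ is the contribution of $\chi_\gamma$. In particular,
$$p_{i,0}(\mu')=m_i+\delta_{i1}(\kappa-\gamma)/d_1.\tag{14}$$

Each summand in (13) is a monic polynomial of degree $k$ in $\zeta_{ij}^2$, and the first $m_i$ power sums of $m_i$ complex numbers can be prescribed freely. Therefore, *for fixed $m_1,\dots,m_n$ and $\gamma$, the coordinates $p_{i,k}(\mu')$ with $1\le k\le m_i$ can be given arbitrary values.*

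Now let $V(\mu)=B\xi$ be finite-dimensional. We choose integers $m_i\ge0$ and a number $\gamma$ such that $f_i^{m_i+1}\xi=0$ and the right side of (14) equals $p_{i,0}(\mu)$.

* If $\delta_i=0$, put $m_i=p_{i,0}(\mu)$, the eigenvalue of $H_i$ on $\xi$. By $\mathfrak{sl}_2$ theory this is a nonnegative integer, and $f_i^{m_i+1}\xi=0$.
* In types CI and DIII, the operator $f_1$ shifts weights and so is nilpotent. Take any $m_1\ge0$ with $f_1^{m_1+1}\xi=0$, and solve (14) for $\gamma$.

Choose polynomials $P_i$ of degree $2m_i$ such that the weight $\mu'=\mu(\lambda,\gamma)$ of Lemma 3 satisfies
$$p_{i,k}(\mu')=p_{i,k}(\mu)\qquad\text{for all }i\text{ and }0\le k\le m_i.$$

This equality then holds for all $i$ and $k$, by induction on $k$. Indeed, if $k>m_i$, then $f_i^k$ kills both highest weight vectors, by the choice of $m_i$ and Lemma 3. Lemma 5 and the induction hypothesis give
$$p_{i,k}(\mu)=\Phi_{i,k}(p(\mu))=\Phi_{i,k}(p(\mu'))=p_{i,k}(\mu').$$
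By Lemma 4(3), $\mu\sim\mu'$. Hence $\mu$ satisfies (2).

### Part (c): reduction and uniqueness of the datum

A periodic rational function is constant, so $P(u+d)/P(u)$ determines a monic polynomial $P$ when $d\neq0$. It remains to treat the pair $(P_1,\gamma)$ in types CI and DIII. Put $d=d_1$ and
$$D_\gamma(u)=(u-\gamma)(u+\gamma-\kappa-d)=\bigl(u-\tfrac{\kappa+d}2\bigr)^2-\bigl(\gamma-\tfrac{\kappa+d}2\bigr)^2.$$
Then $\chi_\gamma(u)D_\gamma(u+d)/D_\gamma(u)=\chi_{\gamma-d}(u)$. So the pairs $(PD_\gamma,\gamma)$ and $(P,\gamma-d)$ give the same $r_1$.

If $P_1(\gamma)=0$, then $D_\gamma$ divides $P_1$, because $P_1$ is a polynomial in $(u-\frac{\kappa+d}2)^2$. We may then replace $(P_1,\gamma)$ by $(P_1/D_\gamma,\gamma-d)$. After finitely many steps the datum is reduced.

Suppose that two reduced pairs $(P_1,\gamma)$ and $(P_1',\gamma')$ give the same $r_1$, with $\deg P'_1-\deg P_1=2l\ge0$. By (14), $\gamma'=\gamma+ld$. It follows that $P_1'=P_1D_{\gamma+d}\cdots D_{\gamma+ld}$. If $l>0$ this polynomial vanishes at $\gamma'$, which is excluded. So $l=0$ and the pairs coincide.

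### Part (d)

Modules over the twisted Yangian are the $B$-modules on which $q(u)=1$. Each equivalence class of highest weights contains one with $q(u)=1$: restrict $V(\mu)$ to $A$, and extend to $B=Z\otimes A$ by setting $q(u)=1$. There is only one such weight in the class, since $q_\mu^{-1}\mu$ depends only on $p(\mu)$.

By (O1), equivalence classes of highest weights are determined by the series $r_i$. Parts (a)–(c) therefore give an injection from isomorphism classes of finite-dimensional irreducible modules to reduced data. It is surjective by Lemma 3. ∎
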